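\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\Loc{\mathsf{Loc}}
\def\LocSrc{\mathsf{LocSrc}}
\def\Bkg{\mathsf{Bkg}}
\def\Mink{\mathsf{Mink}}
\def\Poin{\mathsf{Poin}}
\def\WW{\mathfrak{W}}
\def\AAA{\mathfrak{A}}
\def\DD{\mathfrak{D}}
\def\Sol{\mathfrak{Sol}}
\def\Solsc{\mathfrak{Sol}_{\mathrm{sc}}}
\def\LL{\mathscr{L}}
\def\PP{\mathscr{P}}
\def\NN{\mathscr{N}}
\def\CC{\mathscr{C}}
\def\FF{\mathscr{F}}
\def\supp{\mathrm{supp}\,}
\def\WF{\mathrm{WF}}
\def\Ad{\mathrm{Ad}}
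\def\id{\mathrm{id}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Perturbative locally covariant scalar fields are Lagrangian\\
{\Large A converse to causal perturbation theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Causal perturbation theory assigns a locally covariant quantum field theory to every local interaction Lagrangian. We prove the converse. Consider a formal deformation of the Wick algebra functor of a Klein--Gordon multiplet, together with a covariant field which deforms the free field, obeys a wave front set condition and commutes with itself at spacelike separation. No field equation, action principle or interacting time-ordered products are assumed. We show that, to all orders and in every spacetime dimension, the functor is naturally isomorphic to one obtained from a local covariant Lagrangian, and that the field is an interacting Wick polynomial. The result holds on all globally hyperbolic spacetimes, with or without external sources, and also on any fixed spacetime. For positive mass we determine all formal isomorphisms between the locally covariant theories. Their moduli space consists of the Lagrangians modulo constants, total derivatives, the free field equation and rotations of the multiplet. It follows that finite order deformations are never obstructed, and that every Poincar\'e covariant deformation extends to all globally hyperbolic spacetimes. A two-dimensional example shows that the existence of the field cannot be omitted from the hypotheses.
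\end{abstract}

\paragraph*{Keywords:} locally covariant quantum field theory, perturbative algebraic quantum field theory, deformation theory, inverse problem of the calculus of variations
\paragraph*{MSC 2020:} 81T05, 81T15, 81T20

\section{Introduction}

The locally covariant framework \cite{BFV03} describes a quantum field theory as a functor from spacetimes to algebras, and its axioms do not mention a Lagrangian. The standard interacting examples nevertheless start from one. Causal perturbation theory \cite{EG73,BF00,HW01,HW02,HW05} takes a local interaction and returns a functor, defined over formal power series, which is causal and satisfies the time-slice axiom \cite{CF09}. A basic question is whether these examples exhaust the neighborhood of the free field. If they do, then near the free field the Lagrangian formalism is a consequence of locality and covariance.

Fewster and Schenkel \cite{FS15} analyzed the simplest interaction, the linear coupling of a Klein--Gordon multiplet to an external source. They observed that switching on the coupling does not change the isomorphism class of the algebra of any one spacetime. The coupling is recorded in the morphisms of the functor and in its locally covariant field. We turn this observation into a definition. A \emph{perturbative theory} assigns to each background the algebra of formal power series over the free Wick algebra, with arbitrarily deformed morphisms. It carries a natural field $\Phi=\varphi+\lambda\Phi_1+\cdots$ which satisfies a wave front set condition and
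\begin{equation}\label{eq:intro}
[\Phi(f),\Phi(h)]=0\qquad\text{for causally disjoint }\supp f,\ \supp h~.
\end{equation}
The coefficients $\Phi_k(f)$ are polynomials in the free field, which are in general nonlocal.

Our main result, Theorem \ref{theo:main}, states that every perturbative theory is isomorphic to the theory constructed by causal perturbation theory from a local covariant Lagrangian $L=\lambda L_1+\lambda^2L_2+\cdots$. Under this isomorphism $\Phi$ becomes the interacting field of a local covariant polynomial $F=\phi+O(\lambda)$. The theorem holds over an arbitrary category of backgrounds. For positive mass, Theorem \ref{theo:iso} complements it by determining when two Lagrangians give isomorphic functors.

Two features make the proof possible. First, when two theories agree below order $k$, their difference at order $k$ is described by two natural quantities: the change $j$ in the field equation and the change $\omega$ in the commutator. Second, the conditions which \eqref{eq:intro} imposes on $j$ and $\omega$ are linear, and their leading parts are classical. We show that $j$ is local, and that $\omega$ differs from an explicit Peierls-type expression by a local term. A homotopy formula then produces $L_k$ and $F_k$, and what remains is removed by a locally inner automorphism.

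The closest earlier result that we know of is Steinmann's perturbative solution of the Glaser--Lehmann--Zimmermann equations \cite{Ste71}, which recovers renormalized perturbation theory without a Lagrangian. It concerns massive theories on Minkowski space, and takes retarded functions and the asymptotic condition as input. His later work \cite{Ste93} starts from a given field equation, while Epstein and Glaser \cite{EG73} start from local $S$-matrices with causal factorization. Here both of these structures are derived. Hollands \cite{Hol09} and Hawkins \cite{Haw18} described deformations of operator product expansions and of functors, respectively, by Hochschild cohomology. Hawkins computed the class of an interaction, and noted that this cohomology does not enforce Einstein causality. Our theorem identifies the deformations which carry a causal field. In anti-de Sitter space, a related correspondence between consistent first order deformations and local interactions was found in \cite{HPPS09}.

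Two of our ingredients have well-known precursors. Lemma \ref{lem:local} is a curved spacetime form of the description of the Borchers class of the free field \cite{Bor60,Eps63}. The homotopy formula is of the Vainberg--Tonti type used in the classical inverse problem, where a compatible local presymplectic current is known to yield a Lagrangian; see \cite{Hen82,Kha13}. In our setting no such current is given, and locality has to be extracted from \eqref{eq:intro}.

The paper is organized as follows. Section \ref{sec:prelim} defines perturbative theories. In Section \ref{sec:lagr} we recall causal perturbation theory and put its output into this form. Section \ref{sec:inf} solves the linearized problem, and Section \ref{sec:main} contains the main theorem and its consequences. Isomorphisms and automorphisms are determined in Section \ref{sec:iso}. Section \ref{sec:massless} gives a causal deformation which has no field, and we conclude in Section \ref{sec:concl}.

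\section{\label{sec:prelim}Preliminaries}

\subsection{Basics and notations}

We fix a dimension $d\geq2$, a number of components $p\geq1$ and a mass $m\geq0$. The objects of $\Loc$ are the oriented and time-oriented globally hyperbolic spacetimes of dimension $d$. Its morphisms are the isometric embeddings with causally convex image which preserve both orientations. A \emph{background category} is any essentially small category $\Bkg$ with a functor to $\Loc$. We write $M$ and $\psi:M\to N$ both for its objects and morphisms and for their images in $\Loc$. Examples are:
\begin{itemize}
\item $\Loc$ itself, and the category $\LocSrc_p$ of spacetimes with a source $\boldsymbol{J}\in C^\infty(M,\bbR^p)$ \cite{FS15};
\item the full subcategory $\Mink\subset\Loc$ of causally convex open subsets of Minkowski space;
\item the proper orthochronous Poincar\'e group $\Poin$, with Minkowski space as its only object;
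\item any single spacetime with only the identity morphism.
\end{itemize}

Let $\DD(M)=C_0^\infty(M,\bbR^p)$ and $\ip{f}{h}=\int_Mf\cdot h\,\mathrm{vol}$. The operator $K=\Box+m^2$ has Green's operators $E^\pm$ with $\supp E^\pm f\subseteq J^\pm(\supp f)$. We put $E=E^--E^+$ and $J(C)=J^+(C)\cup J^-(C)$. The space of smooth solutions of $K\phi=0$ is $\Sol(M)$. Those of spacelike compact support form $\Solsc(M)=E\DD(M)$, and $\ker E=K\DD(M)$ \cite{BGP07}.

Choose $\chi\in C^\infty(M)$ equal to $0$ in the past of one Cauchy surface and to $1$ in the future of a later one. On solutions, $\tau\phi:=-K(\chi\phi)=-[K,\chi]\phi$ is a first order differential operator. We have
\begin{subequations}\label{eq:tau}
\begin{gather}
E^+\tau\phi=-\chi\phi~,\qquad E^-\tau\phi=(1-\chi)\phi~,\qquad E\tau\phi=\phi~,\\
\tau Ef=f-K\sigma f~,\qquad \sigma f:=\chi E^-f+(1-\chi)E^+f\in\DD(M)~.
\end{gather}
\end{subequations}
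We shall use three standard consequences of the Cauchy problem.
\begin{itemize}
\item[(G1)] Near a point $x$, every solution equals $Eh$ for some $h$ supported in a prescribed neighborhood of $x$.
\item[(G2)] If $\xi\in\Solsc(M)$ vanishes near $x$, then $\xi=Eh$ for some $h$ with $x\notin J(\supp h)$.
\item[(G3)] If $C$ is compact and $\kappa\in C_0^\infty(M)$ equals $1$ on a sufficiently large compact set, then $E\kappa\tau\phi=\phi$ near $C$ for all $\phi\in\Sol(M)$.
\end{itemize}
For (G2), take a spacelike Cauchy surface through $x$ and let $\chi$ vary only in a thin neighborhood of it.

A \emph{local polynomial} on $M$ is a locally finite sum of contractions of real smooth tensor fields with products of symmetrized covariant derivatives $\nabla^{(r)}\phi$. A \emph{natural polynomial} is a family of these, one for each object of $\Bkg$, whose coefficients are compatible with all pull-backs $\psi^*$ and whose degree in $\phi$ is bounded. Let $\LL_n$ and $\PP_n$ be the spaces of scalar and of $\bbR^p$-valued natural polynomials that are homogeneous of degree $n$. Put $\LL=\bigoplus_n\LL_n$ and $\PP=\bigoplus_n\PP_n$. Smearing is denoted by $\ell(g)=\int g\,\ell\,\mathrm{vol}$ and $G(f)=\ip fG$.

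Let $\nabla^{[r]}\phi$ be the trace-free part of $\nabla^{(r)}\phi$. The trace of $\nabla^{(r)}\phi$ is $\nabla^{(r-2)}K\phi$ up to terms of lower order. Hence the $\nabla^{[r]}\phi$ and the $\nabla^{(s)}K\phi$ are natural linear coordinates on the jet bundle. At any point the $\nabla^{[r]}\phi$, $r\leq N$, take all possible values as $\phi$ runs over $\Solsc(M)$, since their number equals the number of Taylor coefficients of the Cauchy data up to orders $N$ and $N-1$. Every local polynomial therefore agrees on solutions with a unique one in \emph{normal form}, that is, one involving only the $\nabla^{[r]}\phi$.

Let $\NN_n\subseteq\LL_n$ consist of the natural polynomials
\begin{equation}\label{eq:null}
\nabla_ab^a+G\cdot K\phi
\end{equation}
with $b$ and $G$ natural and homogeneous. An element of $\LL_n$ which vanishes on solutions is a combination of the $\nabla^{(s)}K\phi$ with natural coefficients, so it lies in $\NN_n$ by integration by parts. For $n\geq1$ we choose an $SO(p)$-invariant complement $\CC_n$ of $\NN_n$ in $\LL_n$. Then $\CC:=\bigoplus_{n\geq1}\CC_n$ is isomorphic to the space of natural Lagrangians modulo field independent terms, total derivatives and the free field equation.

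\subsection{The Wick algebra functor}

We recall the on-shell algebra of Wick polynomials; see \cite{HW01} and \cite[\S2]{CF09}. Let $\overline V^\pm$ be the closed light cones in $T^*M$, including the zero section, and choose an $O(p)$-invariant Hadamard two-point function $H$ on each $M$. The algebra $\WW(M)$ consists of the functionals
\begin{equation}
X[\phi]=\sum_{n=0}^N\ip{t_n}{\phi^{\otimes n}}~,\qquad\phi\in\Sol(M)~,
\end{equation}
where the $t_n$ are compactly supported distributions on $M^n$ and $\WF(t_n)$ avoids $(\overline V^+)^n\cup(\overline V^-)^n$. The product is given by Wick's theorem with contraction $H$, and the involution is complex conjugation. The free field is $\varphi(f)[\phi]=\ip f\phi$. Writing $X'(\xi)$ for the derivative of $X$ in the direction $\xi$, we have
\begin{equation}\label{eq:comm}
[X,\varphi(h)]=i\,X'(Eh)~.
\end{equation}
Different choices of $H$ give canonically isomorphic algebras, and one obtains a functor $\WW$ with injective morphisms which is causal and satisfies the time-slice axiom. The degree of $X$ and its homogeneous component of top degree do not depend on $H$. On this component $\WW(\psi)$ acts by composition with $\psi^*$.

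For open $O\subseteq M$ let $\WW(O)\subseteq\WW(M)$ be the subalgebra of elements having kernels supported in $O^n$. A sequence \emph{converges} if it has bounded degree and has kernels which converge in H\"ormander's sense, with supports in a fixed compact set and wave front sets in a fixed admissible closed cone. A linear map is \emph{continuous} if it preserves convergent sequences and their limits. Multiplication by a fixed element and the maps $\WW(\psi)$ are continuous. A sequentially closed unital subalgebra which contains $\varphi(f)$ for all $f\in\DD(O)$ contains $\WW(O)$.

\begin{defi}\label{defi:regular}
A linear map $u$ from $\DD(M)$ to the self-adjoint part of $\WW(M)$ is \emph{regular} if, for each $\kappa\in C_0^\infty(M)$,
\begin{equation}
u(\kappa f)[\phi]=\sum_{n=0}^N\ip{t_n}{f\otimes\phi^{\otimes n}}~,
\end{equation}
where $t_n$ is a compactly supported distribution on $M^{1+n}$ whose wave front set contains no $(k_0,\dots,k_n)$ with
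\begin{itemize}
\item[(i)] all $k_a\in\overline V^+$ or all $k_a\in\overline V^-$, or
\item[(ii)] $k_1=\dots=k_n=0$.
\end{itemize}
A family $u=(u_M)$ is regular if, in addition, $N$ can be chosen independently of $M$ and $\kappa$.
\end{defi}

Condition (i) is the condition defining $\WW(M)$, imposed on all variables at once. Condition (ii) makes $f\mapsto u(f)[\phi]$ a smooth function; in other words, one-point functions in coherent Hadamard states are smooth.

\begin{lem}\label{lem:regprod}
The conditions on the kernels in Definition \ref{defi:regular} do not depend on $H$. They are preserved when $u$ is multiplied on either side by an element of $\WW(M)$.
\end{lem}
\begin{proof}
A change of $H$ contracts the kernels with smooth functions, which is harmless. In a product, a kernel $t$ of $u$ is contracted with a kernel $s$ of the other factor by copies of $H$. By \cite[\S8.2]{Hor90}, each singular direction of the result arises from elements of $\WF(t)\cup\{0\}$ and $\WF(s)\cup\{0\}$. At the contracted points the covectors of $t$ lie in one cone and those of $s$ in the opposite cone, and corresponding covectors vanish together.

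Suppose that all uncontracted covectors lie in the same cone. Then one factor has all its covectors in that cone, so they vanish. The contracted covectors of the other factor then vanish, and so do its remaining ones. Suppose instead that all uncontracted covectors except $k_0$ vanish. Then those of $s$ all lie in one cone and so vanish, and (ii) for $t$ gives $k_0=0$.
\end{proof}

\subsection{Perturbative theories}

Maps between spaces of formal power series are taken to be $\bbC[[\lambda]]$-linear. Continuity and regularity are understood for each coefficient.

\begin{defi}\label{defi:theory}
A \emph{deformation} of $\WW$ is a functor $\AAA$ from $\Bkg$ to unital $*$-algebras such that $\AAA(M)=\WW(M)[[\lambda]]$, and each $\AAA(\psi)$ is continuous and congruent to $\WW(\psi)$ modulo $\lambda$. A \emph{field} for $\AAA$ is a regular family $\Phi_M:\DD(M)\to\AAA(M)$ such that
\begin{equation}
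\Phi_M\equiv\varphi\bmod\lambda~,\qquad \AAA(\psi)\Phi_M(f)=\Phi_N(\psi_*f)~,
\end{equation}
and such that \eqref{eq:intro} holds. The pair $(\AAA,\Phi)$ is a \emph{perturbative theory}. An \emph{isomorphism} of deformations is a natural family of continuous $*$-automorphisms $\theta_M\equiv\id\bmod\lambda$ which takes regular families to regular families.
\end{defi}

The next lemma is the sense in which a field generates the theory.

\begin{lem}\label{lem:gen}
Let $\Phi\equiv\varphi\bmod\lambda$ be regular on $M$, let $O$ be open and relatively compact, and let $r\in\mathbb N$. There is a relatively compact open set $O'$ with the following property. Suppose that $\alpha,\beta,D:\WW(M)[[\lambda]]\to\WW(N)[[\lambda]]$ are continuous, that $\alpha,\beta$ are unital homomorphisms, and that $D(XY)=D(X)\alpha(Y)+\beta(X)D(Y)$. If $D\Phi(f)\equiv0\bmod\lambda^r$ for all $f\in\DD(O')$, then $D\equiv0\bmod\lambda^r$ on $\WW(O)$.
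\end{lem}
\begin{proof}
By regularity there are relatively compact open sets $O=O_r\subseteq\dots\subseteq O_0=O'$ such that the coefficients $\Phi_l(f)$ with $l<r$ lie in $\WW(O_s)$ whenever $f\in\DD(O_{s+1})$. We show by induction that $D\equiv0\bmod\lambda^s$ on $\WW(O_s)$. If this holds for some $s<r$ and $f\in\DD(O_{s+1})$, then $D(\Phi(f)-\varphi(f))\equiv0\bmod\lambda^{s+1}$. Hence $D\varphi(f)\equiv0\bmod\lambda^{s+1}$. The elements of $\WW(M)$ annihilated by $D$ modulo $\lambda^{s+1}$ form a sequentially closed unital subalgebra, which therefore contains $\WW(O_{s+1})$.
\end{proof}

Taking $D=\alpha-\beta$ shows that a continuous homomorphism is determined modulo $\lambda^r$ by its values on $\Phi$ modulo $\lambda^r$. Taking $D=[Y,\AAA(\psi)(\,\cdot\,)]$, once for each of two causally disjoint embeddings, shows that a deformation with a field is causal. Injectivity and the time-slice axiom are inherited from $\WW$. Thus every perturbative theory is a locally covariant quantum field theory.

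\section{\label{sec:lagr}The Lagrangian functors $\AAA^L$}

Let $\FF(M)$ be the space of integrals of local polynomials with compactly supported coefficients, regarded as functionals on $C^\infty(M,\bbR^p)$. We use the existence of time-ordered products of the free field in the following form.

\begin{theo}[\cite{HW01,HW02,HW05}]\label{theo:T}
There are symmetric multilinear maps $T:\FF(M)^r\to\WW(M)$, $r\geq0$, with the following properties.
\begin{itemize}
\item[(T1)] They are natural with respect to $\Loc$ and equivariant under $SO(p)$.
\item[(T2)] In one argument, $T$ fixes constant and linear functionals, and $T(A)'(\xi)=T(A'(\xi))$ for $\xi\in\Solsc(M)$.
\item[(T3)] The formal series $S(V)=\sum_r\frac{i^r}{r!}T(V,\dots,V)$ is unitary, $S(0)=1$, and
\[
S(A+V+A')=S(A+V)\,S(V)^{-1}S(V+A')\quad\text{if }\ \supp A\cap J^-(\supp A')=\emptyset~.
\]
\item[(T4)] For monomials $A_0,\dots,A_r$, the element $T(A_0,\dots,A_r)$ is a finite sum of integrals of a distribution $t(x_0,\dots,x_r)$ against the test tensors of the $A_a$ and monomials in the derivatives of the $\phi(x_a)$. The distributions $t$ do not depend on the test tensors, and their wave front sets lie in the cone $\Gamma_T$ of the microlocal spectrum condition.
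\item[(T5)] $i\,T(\varphi(f),A)-i\,T(A)\varphi(f)=T(A'(E^-f))$.
\end{itemize}
\end{theo}

Property (T5) is a case of condition T11a of \cite{HW05}, which can be imposed for all $d\geq2$. The cited papers write out the case $p=1$. For $p>1$ we use the customary version of the theorem in which the internal index is carried along and each extension step is averaged over $SO(p)$; compare \cite{Hol08,Zah15}. We fix one choice of $T$. By (T2) and induction, $T(A)$ differs from the restriction of $A$ to solutions by terms of degree lower than that of $A$.

An element of $\Gamma_T$ arises from a graph whose edges are null geodesics. The edges carry coparallel covectors, directed according to the time order of their endpoints, and these are summed with signs at each vertex. We only need that
\begin{equation}\label{eq:GammaT}
\text{no element of $\Gamma_T$ has all covectors in one cone $\overline V^\pm$, or exactly one nonzero covector.}
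\end{equation}
Indeed, if some edge with nonzero covector joins distinct points, then the total covectors at a latest and an earliest endpoint of such edges are nonzero and lie in opposite cones. Otherwise the total covector at each point of $M$ vanishes.

Put $S_V(A)=S(V)^{-1}S(V+A)$ and $\Ad\,U(X)=UXU^{-1}$. Let $L\in\lambda\LL[[\lambda]]$. We recall the algebraic adiabatic limit \cite{BF00}. Let $C$ be compact and causally convex, and let $g,g'\in C_0^\infty(M)$ agree near $C$. Write $g'-g=a+b$, where $\supp a$ misses $J^-(C)$ and $\supp b$ misses $J^+(C)$. Two applications of (T3) give
\begin{equation}\label{eq:adiab}
S_{L(g)}(A)=\Ad\,U\big(S_{L(g')}(A)\big)~,\qquad U=S_{L(g)}(L(b))~,\qquad\text{for }\supp A\subseteq C~.
\end{equation}
On each $M$ we fix increasing compact causally convex sets $C_s$ whose interiors exhaust $M$. We also fix cutoffs $g_s$ equal to $1$ near $C_s$, and decompositions $g_{s+1}-g_s=a_s+b_s$ as above. These choices are independent of $L$. With $U_s=S_{L(g_s)}(L(b_s))$, equation \eqref{eq:adiab} shows that
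\begin{equation}\label{eq:glue}
\mathsf S^L_M(A):=\Ad(U_1\cdots U_{s-1})\big(S_{L(g_s)}(A)\big)~,\qquad\supp A\subseteq C_s~,
\end{equation}
does not depend on $s$. For $F\in\phi+\lambda\PP[[\lambda]]$ we define the interacting field
\begin{equation}
\Phi^{L,F}_M(f):=-i\frac{d}{dt}\mathsf S^L_M\big(tF(f)\big)\Big|_{t=0}~.
\end{equation}

\begin{propo}\label{propo:lagr}
There is a unique deformation $\AAA^L$ with $\AAA^L(\psi)\mathsf S^L_M(A)=\mathsf S^L_N(\psi_*A)$. For every $F\in\phi+\lambda\PP[[\lambda]]$, the pair $(\AAA^L,\Phi^{L,F})$ is a perturbative theory.
\end{propo}
\begin{proof}
Self-adjointness and \eqref{eq:intro} follow from (T3). To prove regularity, consider $T(F(f),L(g),\dots,L(g))$ and expand it by (T4). In a singular direction of one of its kernels, the covectors of the legs attached to $x_a$, including $k_0$ when $a=0$, sum to the $a$-th covector of an element of $\Gamma_T\cup\{0\}$. By \eqref{eq:GammaT}, cases (i) and (ii) of Definition \ref{defi:regular} cannot occur. Lemma \ref{lem:regprod} takes care of the remaining factors in \eqref{eq:glue}. At order $k$ at most $k$ factors other than the field contribute nontrivially, so the degree is bounded independently of $M$ and $s$.

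Let $\psi:M\to N$. The set $\psi(C_s)$ is causally convex in $N$. By (T1) and \eqref{eq:adiab} there are unitaries $U'_s\equiv1\bmod\lambda$ such that $\alpha_s:=\Ad\,U_s'\circ\WW(\psi)$ maps $\mathsf S^L_M(A)$ to $\mathsf S^L_N(\psi_*A)$ for $\supp A\subseteq C_s$. Apply Lemma \ref{lem:gen} to $\alpha_s-\alpha_{s'}$ and $\Phi^{L,\phi}$. It shows that $\alpha_s$ is eventually constant modulo $\lambda^r$ on $\WW(O)$, for each $r$ and each relatively compact $O$. The limit $\AAA^L(\psi)$ is therefore a continuous $*$-homomorphism with the required property. Uniqueness and functoriality follow from the same lemma.
\end{proof}

For $\Bkg=\LocSrc_p$ and $L=-\lambda\,\boldsymbol J\cdot\phi$, this is the model of \cite{FS15} with Wick polynomials included.

We shall need the variation of this construction. Let $\ell\in\LL$, $G\in\PP$ and $k\geq1$. Since $L=O(\lambda)$, only terms with a single insertion of $\ell$ or $G$ contribute to the variation at order $k$. Using (T5), (T2) and \eqref{eq:comm} we find
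\begin{equation}\label{eq:var}
\Phi^{L+\lambda^k\ell,\,F+\lambda^kG}=\Phi^{L,F}+\lambda^ku^{\ell,G}+O(\lambda^{k+1})~,\qquad u^{\ell,G}(f)=T\big(\mathsf u^{\ell,G}(f)\big)~,
\end{equation}
where, for $\supp f\subseteq C_s$,
\begin{equation}\label{eq:classical}
\mathsf u^{\ell,G}(f)=G(f)+\ell(g_s)'(E^-f)-\ell(b_1+\dots+b_{s-1})'(Ef)~.
\end{equation}
If $\ell\in\LL_{n+1}$ and $G\in\PP_n$, then $u^{\ell,G}$ has degree at most $n$. Its component of degree $n$ is the restriction of $\mathsf u^{\ell,G}$ to solutions.

\section{\label{sec:inf}Infinitesimal deformations}

\subsection{Cocycles}

For a linear map $u$ from $\DD(M)$ to polynomial functionals on $\Solsc(M)$, put
\begin{equation}
j_u(f)=u(Kf)~,\qquad\omega_u(f,h)=u(f)'(Eh)-u(h)'(Ef)~.
\end{equation}
Since $EK=0$ and second derivatives are symmetric,
\begin{gather}
\omega_u(Kf,h)=j_u(f)'(Eh)~,\label{eq:jomega}\\
\omega_u(f,h)'(Ee)+\omega_u(h,e)'(Ef)+\omega_u(e,f)'(Eh)=0~.\label{eq:jacobi}
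\end{gather}
We call $u$ \emph{locally Hamiltonian} if for each compact $C$ there is a polynomial functional $Y$ with $u(f)=Y'(Ef)$ for $\supp f\subseteq C$. In this case $j_u=0$ and $\omega_u=0$.

\begin{defi}
A \emph{cocycle} is a regular family $u$ such that $\omega_u(f,h)=0$ for causally disjoint supports, and such that $j_u$ and $\omega_u$ are natural with respect to $\WW$.
\end{defi}

The family $u$ itself need not be natural.

\begin{lem}\label{lem:cocycle}
Let $(\AAA,\Phi)$ and $(\tilde\AAA,\tilde\Phi)$ be perturbative theories with $\Phi-\tilde\Phi=\lambda^ku+O(\lambda^{k+1})$, where $k\geq1$. Then $u$ is a cocycle. In particular, each $u^{\ell,G}$ is a cocycle.
\end{lem}
\begin{proof}
By \eqref{eq:comm}, the difference of the two commutators in \eqref{eq:intro} is $i\lambda^k\omega_u(f,h)+O(\lambda^{k+1})$. This gives the first condition. Next, $\AAA(\psi)$ and $\tilde\AAA(\psi)$ agree on $\tilde\Phi_M$ modulo $\lambda^k$. Lemma \ref{lem:gen} gives $\AAA(\psi)-\tilde\AAA(\psi)=\lambda^kD_\psi+O(\lambda^{k+1})$, where $D_\psi$ is a derivation along $\WW(\psi)$. Naturality of the two fields gives
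\begin{equation}
u_N(\psi_*f)=\WW(\psi)u_M(f)+D_\psi\varphi(f)~.
\end{equation}
The last term does not contribute to $j_u$, because $\varphi(Kf)=0$. Its contribution to $\omega_u$ is $-iD_\psi[\varphi(f),\varphi(h)]$, which vanishes because the commutator is a multiple of the unit.
\end{proof}

The following homotopy formula recovers $u$ from $j_u$ and $\omega_u$, up to a Hamiltonian term.

\begin{lem}\label{lem:homotopy}
Let $u$ be homogeneous of degree $n$, and put $X[\phi]=u(\tau\phi)[\phi]$ for $\phi\in\Solsc(M)$. Then, with all terms evaluated at $\phi$,
\begin{equation}\label{eq:homotopy}
(n+1)\,u(f)=X'(Ef)+j_u(\sigma f)+\omega_u(f,\tau\phi)~.
\end{equation}
\end{lem}
\begin{proof}
Put $h=\tau\phi$ and regard it as fixed. By \eqref{eq:tau},
\[
X'(Ef)=u(\tau Ef)+u(h)'(Ef)=u(f)-j_u(\sigma f)+u(h)'(Ef)~.
\]
Since $Eh=\phi$, Euler's identity gives $\omega_u(f,h)=n\,u(f)-u(h)'(Ef)$. Add the two equations.
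\end{proof}

\subsection{Relatively local fields}

\begin{lem}\label{lem:local}
Let $a:\Solsc(M)^n\to C^\infty(M,\bbR^p)$ be multilinear. Suppose that $a(Eh_1,\dots,Eh_n)$ is separately continuous in the $h_i$ as a distribution, and that it vanishes outside $J(\supp h_i)$ for each $i$. Then $a$ is given by a unique locally finite multilinear differential expression in normal form, with smooth coefficients.
\end{lem}
\begin{proof}
By (G2), the value of $a(\phi_1,\dots,\phi_n)$ at $x$ depends only on the germs of the $\phi_i$ at $x$. Let $O$ be open and relatively compact, and choose $\kappa$ for its closure as in (G3). The formula $a(E\kappa\tau\phi_1,\dots,E\kappa\tau\phi_n)|_O$ extends $a|_O$ to the Fr\'echet space $\Sol(M)^n$. By the closed graph theorem this extension is separately continuous into $C^\infty(O,\bbR^p)$, and hence jointly continuous. For each compact $C\subset O$ there are thus $c$, $N$ and a compact $C'$ such that
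\begin{equation}
\sup_C|a(\phi_1,\dots,\phi_n)|\leq c\prod_i\|\phi_i\|_{C^N(C')}~.
\end{equation}
Let $x\in C$, and take a smooth spacelike Cauchy surface through $x$. Energy estimates and Sobolev embedding bound $\|\phi_i\|_{C^N(C')}$ by a local $C^{N+d}$ norm of the Cauchy data. In each argument, $a(\dots)(x)$ is therefore a distribution in the Cauchy data, of order at most $N+d$ and supported at $x$. By \cite[Theorem 2.3.3]{Hor90} it depends only on the $(N+d+1)$-jets of the $\phi_i$ at $x$. This order is independent of $x\in C$.

Consequently $a$ has a unique normal form at each point, of locally bounded order. Finitely many solutions whose jets form a basis at $x$ also give a basis at nearby points. Inserting them into $a$ shows that the coefficients are smooth.
\end{proof}

\begin{rem}\label{rem:wick}
Let $w$ be a regular family of degree at most $n$. Suppose that its component $w_n$ is natural and satisfies $w_n(f)'(Eh)=0$ for causally disjoint supports. The polarization of $w_n$ satisfies the hypotheses of Lemma \ref{lem:local}, and uniqueness of the normal form makes its coefficients natural. So there is $G\in\PP_n$ in normal form such that $w-T(G(\,\cdot\,))$ has degree less than $n$.
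\end{rem}

\subsection{Construction of the Lagrangian}

The next proposition is the central step. In its statement, naturality of a homogeneous functional refers to composition with $\psi^*$.

\begin{propo}\label{propo:key}
Let $u$ be a regular family which is homogeneous of degree $n$. Suppose that $j_u$ and $\omega_u$ are natural, and that $\omega_u$ vanishes for causally disjoint supports. Then there are $\ell\in\LL_{n+1}$ and $G\in\PP_n$ such that $u-\mathsf u^{\ell,G}$ is locally Hamiltonian.
\end{propo}
\begin{proof}
We drop the subscript $u$. By \eqref{eq:jomega} and Lemma \ref{lem:local}, $j(f)=\ip fP$ on solutions, for a natural polynomial $P\in\PP_n$ in normal form. Let $B$ be the linearization of $P$ at $\phi$. This is a differential operator whose coefficients are local polynomials in $\phi$. Let $B^t$ be its formal transpose, and define
\begin{equation}\label{eq:q}
q(f,h):=\omega(f,h)-\ip{E^+f}{B^tE^-h}+\ip{E^-f}{B^tE^+h}~.
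\end{equation}
The integrands in the last two terms are supported in the causally convex hull of $\supp f\cup\supp h$. Hence $q$ is natural, and it vanishes for causally disjoint supports. For $n=0$ we have $q=0$.

\emph{Step 1: $q$ depends on $h$ only through $\xi=Eh$.} By \eqref{eq:jomega} and antisymmetry, $\omega(f,Ke)=-\ip e{BEf}$. For $h=Ke$ the last two terms of \eqref{eq:q} sum to $\ip{Ef}{B^te}$. Thus $q(f,Ke)=0$.

\emph{Step 2: $q$ is a smooth function in its first argument.} For the term $u(f)'(Eh)$ this is condition (ii) of regularity. The term $u(h)'(Ef)$ equals $-\ip{Ev}f$. Here $v$ is the derivative of $u(h)$ at $\phi$, a compactly supported distribution with no causal covector in its wave front set. By propagation of singularities, $Ev$ is smooth. The last two terms of \eqref{eq:q} are pairings of $f$ with the smooth functions $E^\mp B^tE^\mp h$. All terms are separately continuous in the sense of Lemma \ref{lem:local}.

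\emph{Step 3: $q$ is local in $\xi$ and in $\phi$.} Locality in $\xi$ has already been noted. By (G2), it implies that $q$ depends near $x$ only on the germ of $\xi$ at $x$. Now let $e\in\DD(M)$ and $x\notin J(\supp e)$. Choose a causally convex neighborhood $O$ of $x$ disjoint from $J(\supp e)$. By (G1), for $f$ supported close to $x$ we may take $h$ to be supported in $O$ as well. Then $\omega(h,e)$ and $\omega(e,f)$ vanish, and \eqref{eq:jacobi} gives $\omega(f,h)'(Ee)=0$. The last two terms of \eqref{eq:q} depend only on $\phi|_O$, and $Ee$ vanishes on $O$. Hence $q(f,h)'(Ee)=0$.

We may therefore apply Lemma \ref{lem:local} to the polarization of $q$ in $(\phi,\dots,\phi,\xi)$. It gives
\begin{equation}
q(f,h)=\ip f{QEh}~,
\end{equation}
where $Q$ is a natural differential operator whose coefficients are local polynomials of degree $n-1$ in $\phi$.

\emph{Step 4: the Lagrangian.} Define
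\begin{equation}\label{eq:lG}
\ell:=\frac{\phi\cdot P}{n+1}~,\qquad G:=\frac{Q\phi}{n+1}~.
\end{equation}
For a cutoff $g$ and any smooth $\zeta$ we have
\begin{equation}\label{eq:dl}
(n+1)\,\ell(g)'(\zeta)=\ip\zeta{gP+B^t(g\phi)}~.
\end{equation}
By \eqref{eq:tau} and \eqref{eq:q}, the last two terms of the homotopy formula \eqref{eq:homotopy} are
\begin{align*}
j(\sigma f)&=\ip{E^-f}{\chi P}+\ip{E^+f}{(1-\chi)P}~,\\
\omega(f,\tau\phi)&=\ip{E^-f}{B^t(\chi\phi)}+\ip{E^+f}{B^t((1-\chi)\phi)}+\ip f{Q\phi}~.
\end{align*}
Let $\supp f$ lie in a compact set $C$. Choose $s$ so large that $C_s$ contains $C$ and the compact sets $J^-(C)\cap\supp\chi$ and $J^+(C)\cap\supp(1-\chi)$. In the expressions above we may then replace $\chi$ by $g_s\chi$ and $1-\chi$ by $g_s(1-\chi)$. Using \eqref{eq:dl} and $E^+=E^--E$, we obtain
\begin{align*}
u(f)&=\frac{X'(Ef)}{n+1}+\ell(g_s\chi)'(E^-f)+\ell(g_s(1-\chi))'(E^+f)+G(f)\\
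&=G(f)+\ell(g_s)'(E^-f)+\Big(\frac X{n+1}-\ell(g_s(1-\chi))\Big)'(Ef)~.
\end{align*}
Comparison with \eqref{eq:classical} proves the claim.
\end{proof}

\begin{lem}\label{lem:null}
Let $\ell\in\LL_{n+1}$.
\begin{itemize}
\item[a)] If $\ell=\nabla_ab^a+G\cdot K\phi$, then $\mathsf u^{\ell,0}-\mathsf u^{0,G}$ is locally Hamiltonian.
\item[b)] If $j$ vanishes for $\mathsf u^{\ell,G}$ with some $G\in\PP_n$, then $\ell\in\NN_{n+1}$.
\end{itemize}
\end{lem}
\begin{proof}
Proof of a): Let $\supp f\subseteq C_s$. On solutions, $\ell(g_s)'(E^-f)=G(f)+A'(E^-f)$, where $A=-\int b^a\nabla_ag_s\,\mathrm{vol}$ is supported away from $C_s$. Split $A=A_++A_-$, with $\supp A_\pm$ disjoint from $J^\mp(C_s)$. Then $A'(E^-f)=A_-'(Ef)$.

Proof of b): By \eqref{eq:classical}, the hypothesis says that $\varepsilon+KG$ vanishes on solutions, where $\varepsilon$ is the Euler--Lagrange expression of $\ell$. Modulo natural divergences,
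\[
(n+1)\,\ell=\phi\cdot\varepsilon=\phi\cdot(\varepsilon+KG)-G\cdot K\phi~.
\]
Both terms on the right vanish on solutions, so they lie in $\NN_{n+1}$.
\end{proof}

\begin{propo}\label{propo:cocycles}
For every cocycle $u$ there are $\ell\in\CC$ and $G\in\PP$ such that $v=u-u^{\ell,G}$ satisfies $j_v=0$ and $\omega_v=0$.
\end{propo}
\begin{proof}
By regularity there is $n$ such that, on all objects, $j_u$ has degree at most $n$ and $\omega_u$ has degree at most $n-1$. Their components of degrees $n$ and $n-1$ are then natural. These components are $j_{u_n}$ and $\omega_{u_n}$, where $u_n$ is the component of $u$ of degree $n$. Proposition \ref{propo:key} applies to $u_n$ and yields $\ell$ and $G$. By Lemma \ref{lem:null} a), we may arrange that $\ell\in\CC_{n+1}$ at the cost of changing $G$. The difference $u-u^{\ell,G}$ is again a cocycle, and it satisfies the two degree bounds with $n-1$ in place of $n$. After $n+1$ steps both $j$ and $\omega$ vanish.
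\end{proof}

It remains to show that $v$ can be removed by an automorphism.

\begin{lem}\label{lem:inner}
Let $v$ be a regular family with $j_v=0$ and $\omega_v=0$, and let $k\geq1$. There are continuous $*$-automorphisms $\theta_M\equiv\id\bmod\lambda^k$ of $\WW(M)[[\lambda]]$ such that $\theta\varphi=\varphi-\lambda^kv+O(\lambda^{k+1})$. They and their inverses preserve regular families.
\end{lem}
\begin{proof}
The hypotheses hold for each homogeneous component $v_n$. Let $C$ be compact. For $\supp f\subseteq C$, the functionals $v(f)$ depend only on the restriction of $\phi$ to a fixed compact set $C'$. Choose $\kappa$ for $C'$ as in (G3), and equal to $1$ on $J(C)\cap\supp d\chi$. Put
\begin{equation}
X_C[\phi]=\sum_n\frac1{n+1}\,v_n(\kappa\tau\phi)[\phi]~.
\end{equation}
Its kernels arise from those of $v$ by applying a differential operator with compactly supported coefficients in the first variable. By condition (i) of regularity, $X_C$ is a self-adjoint element of $\WW(M)$.

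Let $\supp f\subseteq C$ and $h=\kappa\tau\phi$. The derivative of $v_n(\kappa\tau\phi)[\phi]$ along $Ef$ is
\[
v_n(\tau Ef)+v_n(h)'(Ef)=v_n(f)+v_n(f)'(Eh)=(n+1)\,v_n(f)~.
\]
The first equality uses $j_v=0$ and $\omega_v=0$, and the second uses $Eh=\phi$ near $C'$. Hence $v(f)=-i[X_C,\varphi(f)]$.

For $C\subseteq\tilde C$, the difference $X_C-X_{\tilde C}$ therefore commutes with $\WW(O)$ for every open $O\subseteq C$. So the derivations $-i[X_C,\,\cdot\,]$ define a continuous $*$-derivation $D$ of $\WW(M)$. Put $\theta_M=\exp(-\lambda^kD)$. On a given $\WW(O)$, with $O$ relatively compact, and modulo a given power of $\lambda$, this is conjugation by $\exp(i\lambda^kX_C)$ for $C$ large. The degree of $X_C$ is bounded independently of $M$ and $C$. The last assertion now follows from Lemma \ref{lem:regprod}.
\end{proof}

\section{\label{sec:main}Completeness of causal perturbation theory}

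We can now prove the main result.

\begin{theo}\label{theo:main}
Let $d\geq2$, $p\geq1$ and $m\geq0$, and let $\Bkg$ be any background category. For every perturbative theory $(\AAA,\Phi)$ there are a natural Lagrangian $L\in\lambda\CC[[\lambda]]$, a natural polynomial $F\in\phi+\lambda\PP[[\lambda]]$ and an isomorphism $\theta:\AAA\Rightarrow\AAA^L$ such that
\begin{equation}
\theta_M\big(\Phi_M(f)\big)=\Phi_M^{L,F}(f)
\end{equation}
for all $M$ and $f$. In particular, a deformation of $\WW$ is isomorphic to some $\AAA^L$ if and only if it admits a field.
\end{theo}
\begin{proof}
Automorphisms as in Lemma \ref{lem:inner} transport a perturbative theory to an isomorphic one, with morphisms $\theta_N\AAA(\psi)\theta_M^{-1}$ and field $\theta\Phi$. Suppose that, after finitely many such transports, $\Phi\equiv\Phi^{L,F}\bmod\lambda^k$. For $k=1$ this holds with $L=0$ and $F=\phi$.

By Proposition \ref{propo:lagr} and Lemma \ref{lem:cocycle}, the coefficient $u$ of $\lambda^k$ in $\Phi-\Phi^{L,F}$ is a cocycle. Choose $\ell$, $G$ and $v$ as in Proposition \ref{propo:cocycles}. By \eqref{eq:var},
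\[
\Phi=\Phi^{L+\lambda^k\ell,\,F+\lambda^kG}+\lambda^kv+O(\lambda^{k+1})~.
\]
Transport by the automorphisms of Lemma \ref{lem:inner} removes the term $\lambda^kv$. This completes the induction step.

The $k$-th step changes nothing below order $k$. Hence $L$, $F$ and the composite $\theta$ of the automorphisms converge $\lambda$-adically, and $\theta\Phi=\Phi^{L,F}$. The continuous homomorphisms $\theta_N\AAA(\psi)$ and $\AAA^L(\psi)\theta_M$ agree on $\Phi_M$. By Lemma \ref{lem:gen} they are equal, so $\theta$ is natural. The remaining implication in the last assertion is Proposition \ref{propo:lagr}.
\end{proof}

\begin{cor}\label{cor:main}
\begin{itemize}
\item[a)] Every perturbative theory carries natural unitary local $S$-matrices $\mathsf S_M(A)$, for $A\in\lambda\FF(M)[[\lambda]]$, which obey causal factorization. The field is their derivative at $0$ in the direction $F(f)$.
\item[b)] A perturbative theory which is defined only modulo $\lambda^r$ extends to all orders.
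\item[c)] Every Poincar\'e covariant perturbative theory on Minkowski space is isomorphic to the restriction of a perturbative theory on $\Loc$.
\end{itemize}
\end{cor}
\begin{proof}
For a), take $\mathsf S_M=\theta_M^{-1}\mathsf S_M^L$. Relative $S$-matrices inherit (T3).

For b), the steps $k<r$ of the proof above only use the data modulo $\lambda^r$. They identify the given theory with the truncation of some $(\AAA^L,\Phi^{L,F})$, where $L$ and $F$ are polynomials in $\lambda$. Transporting this theory back gives the extension.

For c), apply the theorem with $\Bkg=\Poin$. At each order, the coefficients of $L$ and $F$ are finitely many constant Lorentz invariant tensors. Using oriented and time-oriented orthonormal frames, such a tensor defines a natural tensor field on every object of $\Loc$. Hence $L$ and $F$ extend to natural polynomials on $\Loc$, and Proposition \ref{propo:lagr} applies.
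\end{proof}

\section{\label{sec:iso}Isomorphisms and automorphisms of the functors $\AAA^L$}

In this section $m>0$, and $\Bkg$ is $\Loc$, $\LocSrc_p$ or $\Mink$. Let $\mathsf G=\exp(\lambda\,\mathfrak{so}(p)[[\lambda]])$. For $R\in\mathsf G$ put $(\rho_RX)[\phi]=X[R^{-1}\phi]$, and let $R\cdot L$ be defined in the same way. By (T1), $\rho_R\mathsf S^L(A)=\mathsf S^{R\cdot L}(R\cdot A)$. Hence $\rho_R$ is an isomorphism $\AAA^L\Rightarrow\AAA^{R\cdot L}$. We show that there are no others. As in \cite{Few13,FS15}, we first work on Minkowski space and then use a deformation of the background.

\begin{lem}\label{lem:sym}
Let $G\in\PP_n$ be in normal form, and suppose that $j$ and $\omega$ vanish for $\mathsf u^{0,G}$. Then $G=0$ if $n\neq1$, and $G=Z\phi$ with $Z\in\mathfrak{so}(p)$ if $n=1$.
\end{lem}
\begin{proof}
The condition $j=0$ says that $G$ maps solutions to solutions. On Minkowski space with zero source, $G$ has constant Lorentz invariant coefficients. Evaluate its polarization on plane waves with momenta $k_1,\dots,k_n$ on the positive mass shell. The operator $K$ multiplies the result by $m^2-(\sum_ak_a)^2$, which is nonzero unless $n=1$. A polynomial with trace-free coefficients which vanishes on the mass shell is zero. So $G=0$ on Minkowski space if $n\neq1$.

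If $n=1$, Lorentz invariance gives $G=Z\phi$ there, for a constant matrix $Z$. Then $\omega(f,h)=\ip f{(Z+Z^t)Eh}$, so $Z\in\mathfrak{so}(p)$. Subtracting $Z\phi$ on all objects, we may assume in every case that $G$ vanishes on Minkowski space. For $\Mink$ this finishes the proof.

Otherwise let $x\in M$. In normal coordinates at $x$, cut off the source and the deviation of the metric from the flat one within a small ball. This gives a globally hyperbolic background $N$ on $\bbR^d$ which is flat and source-free outside the ball. A small causally convex neighborhood of $x$ embeds into both $M$ and $N$. For each solution $\phi$ on $N$, the solution $G_N(\phi)$ vanishes in the far past by naturality, and hence everywhere. Thus $G_N=0$, and so $G_M$ vanishes near $x$.
\end{proof}

\begin{theo}\label{theo:iso}
Let $L,L'\in\lambda\CC[[\lambda]]$. The isomorphisms $\AAA^L\Rightarrow\AAA^{L'}$ are precisely the $\rho_R$ with $R\in\mathsf G$ and $R\cdot L=L'$. Consequently,
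\begin{equation}
\big\{\text{deformations of $\WW$ which admit a field}\big\}\big/\text{isomorphism}\ \simeq\ \lambda\CC[[\lambda]]\big/\mathsf G~.
\end{equation}
The automorphism group of the deformation $\AAA^L$ is the stabilizer of $L$ in $\mathsf G$. For $p=1$ the Lagrangian in Theorem \ref{theo:main} is unique.
\end{theo}
\begin{proof}
Let $\theta$ be an isomorphism. Suppose that $\theta=\id+\lambda^kD+O(\lambda^{k+1})$ and $L'=L+\lambda^k\ell+O(\lambda^{k+1})$, as is true for $k=1$. Both $\theta\Phi^{L,\phi}$ and $\Phi^{L',\phi}$ are natural for the same functor $\AAA^{L'}$. Their difference is $\lambda^kw+O(\lambda^{k+1})$, where $w=D\varphi-u^{\ell,0}$. Hence $w$ is regular and natural for $\WW$.

Small causally convex regions are objects of $\Bkg$. Naturality for their inclusions shows that $w(f)'(Eh)=0$ for causally disjoint supports. Repeated use of Remark \ref{rem:wick} gives $w=T(G(\,\cdot\,))$ for some $G\in\PP$ in normal form. Thus $u^{\ell,G}=D\varphi$. Since $D$ is a derivation, $j$ and $\omega$ vanish for $u^{\ell,G}$.

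If $(\ell,G)\neq0$, let $n$ be maximal with $(\ell_{n+1},G_n)\neq0$. Passing to top degree, $j$ and $\omega$ vanish for $\mathsf u^{\ell_{n+1},G_n}$. Lemma \ref{lem:null} b) gives $\ell_{n+1}\in\NN_{n+1}\cap\CC_{n+1}=0$. Lemma \ref{lem:sym} then gives $n=1$ and $G_1=Z\phi$. For $u^{0,Z\phi}$ both $j$ and $\omega$ vanish exactly, so we may subtract it and apply the same argument to $(\ell_1,G_0)$. In all cases $\ell=0$ and $G=Z\phi$ with $Z\in\mathfrak{so}(p)$.

Put $R=\exp(\lambda^kZ)$. The isomorphism $\rho_R\theta:\AAA^L\Rightarrow\AAA^{R\cdot L'}$ fixes $\varphi$ modulo $\lambda^{k+1}$, so it is congruent to the identity modulo $\lambda^{k+1}$. Moreover $R\cdot L'$ lies in $\lambda\CC[[\lambda]]$ and is congruent to $L$ modulo $\lambda^{k+1}$. By induction and $\lambda$-adic convergence there is $R\in\mathsf G$ with $\rho_R\theta=\id$ and $R\cdot L'=L$. The other statements follow from this and Theorem \ref{theo:main}.
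\end{proof}

\section{\label{sec:massless}A deformation without a field in the massless case}

Theorem \ref{theo:main} would be false for arbitrary causal deformations. Let $d=2$, $p=1$, $m=0$ and $\Bkg=\Loc$. On each $M$ choose a global oriented and time-oriented orthonormal frame, with connection one-form $\varpi_M$. Choose also a solution $a_M$ of $\Box a_M=\mathrm{div}\,\varpi_M$. On Minkowski space we take a constant frame and $a_M=0$.

For $\psi:M\to N$, the pulled-back frame differs from that of $M$ by a boost with rapidity $\vartheta_\psi\in C^\infty(M)$. We fix its sign so that $\psi^*\varpi_N=\varpi_M+d\vartheta_\psi$. Then
\begin{equation}
c_\psi:=\vartheta_\psi+a_M-\psi^*a_N
\end{equation}
solves the wave equation, and $c_{\psi'\psi}=c_\psi+\psi^*c_{\psi'}$. Define $\AAA(\psi)$ as the shift $X[\phi]\mapsto X[\phi+\lambda c_\psi]$ followed by $\WW(\psi)$. This is a deformation of $\WW$. It is causal, because $\AAA(\psi)$ has the same image as $\WW(\psi)$.

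\begin{propo}
This deformation admits no field, and hence is not isomorphic to any $\AAA^L$.
\end{propo}
\begin{proof}
If $\varphi+\lambda u+\cdots$ were a field, then
\begin{equation}\label{eq:rapidity}
u_N(\psi_*f)=\WW(\psi)u_M(f)+\ip f{c_\psi}~.
\end{equation}
As long as $u$ has positive degree, its top component is natural. It is also relatively local to $\varphi$, by naturality for inclusions of small regions. By Remark \ref{rem:wick} we can subtract natural Wick polynomials, preserving \eqref{eq:rapidity}, until $u$ has degree zero. Then the $u_M$ are smooth functions with $\psi^*u_N-u_M=c_\psi$. For a nontrivial boost of Minkowski space, $c_\psi$ is a nonzero constant, while the left hand side vanishes at the origin. This is a contradiction.
\end{proof}

In this example the field takes values in a natural affine bundle with no natural section. It is thus an affine theory of the kind discussed in \cite{FS15}, with a kinematical rather than a dynamical twist.

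\section{\label{sec:concl}Concluding remarks}

We have shown that, for deformations of a scalar multiplet, covariance and local commutativity of a single field force the theory to be Lagrangian to all orders. The Lagrangian is obtained at each order from the field equation by \eqref{eq:lG}. For positive mass it is a complete invariant of the functor, up to the equivalences in Theorem \ref{theo:iso}. No analytic dependence on the metric and no scaling behavior were assumed, which is why arbitrary natural tensor fields occur as coefficients.

The scope of the result is fixed by Definition \ref{defi:theory}. It concerns formal power series, and says nothing about their convergence. We assume that the algebra of each spacetime is undeformed, so that the interaction introduces no new degrees of freedom. By Proposition \ref{propo:lagr} this is true of all Lagrangian theories, but we have not derived it from more primitive assumptions. We also assume a field, which Section \ref{sec:massless} shows to be necessary in general. Whether a field exists automatically for $m>0$ or $d\geq3$ is left open. Finally, gauge theories need further ideas, since a non-Abelian interaction changes the gauge invariant observables discontinuously at $\lambda=0$.

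\end{document}
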